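# A short proof that twisted Alexander polynomials detect fibered 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Friedl–Vidussi theorem that twisted Alexander polynomials detect fibered 3-manifolds, in full generality. The only residual property of 3-manifold groups that it needs is residual finiteness. It uses no virtual fibering criterion, sutured hierarchy, JSJ analysis or subgroup separability theorem. The main step constructs a retraction from the group of the complement of a norm-minimizing surface onto the group of the surface.

## 1. Introduction

Let $N$ be a compact, connected, oriented 3-manifold with empty or toroidal boundary. Let $\pi=\pi_1(N)$, and let $\phi\in H^1(N;\mathbb Z)=\operatorname{Hom}(\pi,\mathbb Z)$ be nonzero. The pair $(N,\phi)$ *fibers* if $\phi$ is induced by a fibration $N\to S^1$. The Thurston norm $\|\phi\|_T$ is the minimum of $\sum_i\max(0,-\chi(\Sigma_i))$ over properly embedded surfaces dual to $\phi$, where the $\Sigma_i$ are the components [Th86].

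Let $\alpha:\pi\to G$ be an epimorphism onto a finite group. Let $X$ be the possibly disconnected $G\times\mathbb Z$-cover of $N$ defined by $(\alpha,\phi)$. Then $H_1(X)=H_1(N;\mathbb Z[G][t^{\pm1}])$ is a finitely generated module over $\Lambda=\mathbb Z[t^{\pm1}]$. The *twisted Alexander polynomial* $\Delta^\alpha_{N,\phi}$ is its order, that is, the greatest common divisor of the $m\times m$ minors of a presentation matrix with $m$ generators. It is nonzero exactly when $H_1(X)$ is $\Lambda$-torsion.

A Laurent polynomial is *monic* if its top coefficient is $\pm1$. Its *degree* is the difference between its highest and lowest exponents. Put $\operatorname{div}\phi_\alpha=[\mathbb Z:\phi(\ker\alpha)]$.

**Theorem** (Friedl–Vidussi [FV11a, Theorem 1.2]). *Suppose that, for every epimorphism $\alpha:\pi\to G$ onto a finite group, $\Delta^\alpha_{N,\phi}$ is monic and*
$$\deg\Delta^\alpha_{N,\phi}=|G|\,\|\phi\|_T+(1+b_3(N))\operatorname{div}\phi_\alpha .$$
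*Then $(N,\phi)$ fibers.*

### Earlier proofs

Cut $N$ along a connected norm-minimizing surface $\Sigma$ to obtain $M$. Put $A=\pi_1(\Sigma)$ and $B=\pi_1(M)$. The problem is to show that the two maps $A\to B$ are onto.

* The original proof [FV11a] shows that these maps induce isomorphisms of prosolvable completions. When $B$ is residually finite solvable, it concludes using Agol's virtual fibering criterion [Ag08] and the Alexander norm of a double. The general case needs a further analysis of the JSJ decomposition.
* The version outlined in [FV11b] replaces the JSJ analysis by the theorem of Aschenbrenner and Friedl that 3-manifold groups are virtually residually $p$ [AF13]. It still uses Agol's criterion.
* The quickest known deduction starts from separability of $A$ in $\pi$ [FV08], proved by Przytycki and Wise [PW14]. Separability gives the stronger result that some $\Delta^\alpha_{N,\phi}$ vanishes when $\phi$ is not fibered [FV13]. Here the difficulty lies in the separability theorems, which rest on Wise's theory of special cube complexes [Wi21].
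* Sikorav [Si19] gave a proof through Novikov homology. It needs only monicness and also treats real classes. It assumes that $N$ is closed and that $\pi$ is virtually residually torsion-free nilpotent. For hyperbolic manifolds, that property comes from the work of Agol and Wise.

### What is new

Each of these proofs relies on a strong residual or separability property of 3-manifold groups. We show that residual finiteness suffices, together with classical algebra.

The new idea is to work first in the largest residually nilpotent quotient $\Gamma$ of $B$, without asking whether $\Gamma=B$. A short argument with series shows that $A\to\Gamma$ is an isomorphism, so $B$ retracts onto $A$. Finite quotients of $\pi$ cannot distinguish this retraction from the identity. By residual finiteness it is the identity.

The supporting steps have the following sources, and all are proved here. Proposition 1 is a version of Sikorav's principle that finite quotients detect invertible matrices. Its use of Hall's theorem and of the series of Eizenbud and Lichtman [EL87] follows [Si19]. Section 4 is a condensed form of standard arguments from [McM02] and [FV11a]. Lemma 4 adapts an extension trick from [FV11a]. The last step adapts the familiar proof that retracts of residually finite groups are separable. We do not reprove the vanishing theorem of [FV13].

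## 2. Results used

Write $\gamma_1H=H$, $\gamma_{i+1}H=[H,\gamma_iH]$ and $\gamma_\omega H=\bigcap_i\gamma_iH$. Homology has integer coefficients unless stated otherwise. Throughout, $k=\mathbb F_2$.

Besides basic algebraic topology and the homogeneity of the Thurston norm, we use the following.

**Fact 1** (Stallings [St65]). If a homomorphism $A\to B$ is bijective on $H_1$ and surjective on $H_2$, then it induces isomorphisms $A/\gamma_iA\to B/\gamma_iB$ for all finite $i$.

**Fact 2** ([MKS66, Chapter 5] for free groups; [Ba62, La70] for closed surfaces). If $A$ is the fundamental group of a compact orientable surface, then $\gamma_\omega A=1$ and each $\gamma_iA/\gamma_{i+1}A$ is torsion-free.

**Fact 3** (P. Hall [Ha59]). A finitely generated group having an abelian normal subgroup with nilpotent quotient is residually finite.

**Fact 4** (Mal'cev–Neumann; see [Ne49]). Let $Q$ be a group with a bi-invariant total order, and let $S,S'\subset Q$ be well-ordered.

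* (a) Each element of $Q$ has only finitely many factorizations $uu'$ with $u\in S$ and $u'\in S'$.
* (b) If $S>1$, each element of $Q$ has only finitely many factorizations $u_1\cdots u_m$ with $m$ arbitrary and all $u_l\in S$.
* (c) The formal series $\sum_{g\in Q}c_gg$ over $k$ with well-ordered support form a division ring $k((Q))$. In it, $(1-y)^{-1}=\sum_{m\ge0}y^m$ whenever $\operatorname{supp}y>1$.

**Fact 5** (Stallings [St62]). If $N$ is irreducible and $\phi:\pi\to\mathbb Z$ is onto with infinite, finitely generated kernel, then $(N,\phi)$ fibers. Moreover, a nontrivial free product has no nontrivial finitely generated normal subgroup of infinite index. For both statements see [He76, Chapter 11].

**Fact 6** (Thurston, Hempel, Perelman; see [He87, AFW15]). Fundamental groups of compact 3-manifolds are residually finite, and the Poincaré conjecture holds.

Some input like Fact 6 is unavoidable. Let $Y$ be a closed oriented 3-manifold whose group has no nontrivial finite quotient. Then $T^3\# Y$ satisfies the hypothesis of the Theorem, so the Theorem implies $Y=S^3$.

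## 3. Modules with a square presentation

For a left $kH$-module $L$ and a quotient $Q$ of the group $H$, write $L_Q=kQ\otimes_{kH}L$. We call $L$ *square* if $L\cong(kH)^n/(kH)^nP$ for some $n\times n$ matrix $P$ over $kH$. Then $L_Q$ is presented by the image of $P$ over $kQ$. It vanishes exactly when that image has a left inverse.

**Proposition 1.** *Let $\Gamma$ be a finitely generated group such that $\gamma_\omega\Gamma=1$ and each $\gamma_i\Gamma/\gamma_{i+1}\Gamma$ is torsion-free. Let $L$ be a square $k\Gamma$-module. If $L_F=0$ for every finite nilpotent quotient $F$ of $\Gamma$, then $L=0$.*

*Proof.* Let $P$ be an $n\times n$ matrix presenting $L$. Write $\Gamma_i=\gamma_i\Gamma$, and let $p_i:\Gamma\to Q_i=\Gamma/\Gamma_i$ be the projection.

*Step 1: nilpotent quotients.* Suppose $V=L_{Q_i}$ is nonzero. By Fact 3, the finitely generated group $V\rtimes Q_i$ has a finite-index normal subgroup $U$ not containing $V$. The group $U\cap Q_i$ acts trivially on the nonzero module $V/(U\cap V)$. This module is therefore a quotient of $L_F$ for $F=Q_i/(U\cap Q_i)$, a contradiction. So for each $i$ we may fix a matrix $Y_i$ over $kQ_i$ with
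$$Y_i\,p_i(P)=I .$$

*Step 2: a division ring.* Choose an order on each torsion-free abelian group $\Gamma_i/\Gamma_{i+1}$. Call $g\in\Gamma_i\setminus\Gamma_{i+1}$ positive if its image in $\Gamma_i/\Gamma_{i+1}$ is positive. Since these factors are central, this defines bi-invariant orders on $\Gamma$ and on each $Q_i$. The maps $p_i$ are weakly increasing, so they send well-ordered sets to well-ordered sets.

Let $R_i\subset k((\Gamma))$ consist of the series whose support meets each coset of $\Gamma_i$ in a finite set. Summing coefficients over cosets defines a map $p_i:R_i\to k((Q_i))$. By Fact 4(a), applied in $Q_i$, the set $R_i$ is a subring and $p_i$ is a ring homomorphism. We have $k\Gamma=R_1\subset R_2\subset\cdots$. Put $R=\bigcup_iR_i$.

Let $x\in R$ and $g\in\Gamma$. Since $\bigcap_j\Gamma_j=1$, we have $\operatorname{supp}x\cap g\Gamma_j\subset\{g\}$ for all large $j$. Writing $x[g]$ for the coefficient of $g$, we get
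$$x[g]=p_j(x)[p_j(g)]\qquad\text{for all large }j. \tag{1}$$

We claim that $R$ is a division ring. Let $0\neq x\in R$. After multiplying by the inverse of its least term, we may assume that $x=1-y$ with $\operatorname{supp}y>1$. For large $j$, the series $y$ lies in $R_j$ and its support misses $\Gamma_j$. Hence $p_j(\operatorname{supp}y)>1$. Fact 4(b), applied in $Q_j$, now shows that $x^{-1}=\sum_m y^m$ lies in $R_j$. This proves the claim.

*Step 3: reversing the order.* Suppose a column $v\in R^n$ satisfies $Pv=0$. Then $p_j(v)=Y_j\,p_j(P)\,p_j(v)=0$ for all large $j$, so $v=0$ by (1). Since $P$ is square and $R$ is a division ring, $P$ has a two-sided inverse $Z$ over $R$.

For large $j$ we have $p_j(Z)=Y_j\,p_j(P)\,p_j(Z)=Y_j$. Applying (1) entrywise gives, for each $g\in\Gamma$,
$$Z[g]=Y_j[p_j(g)]\qquad\text{for all large }j.$$
The right side does not involve the order. Repeating the construction with all orders reversed therefore produces the same matrix of formal series $Z$. The supports of its entries are thus well-ordered both for an order and for its reverse, so they are finite. Hence $Z$ has entries in $k\Gamma$, and $ZP=I$ gives $L=0$. ∎

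## 4. From polynomials to homology

From now on, $(N,\phi)$ satisfies the hypothesis of the Theorem.

**We may assume that $\phi$ is onto.** Write $\phi=m\psi$ with $m\geq1$ and $\psi$ onto. The twisted chain complex for $\phi$ is obtained from that for $\psi$ by the flat base change $t\mapsto t^m$. Hence $\Delta^\alpha_{N,\phi}(t)=\Delta^\alpha_{N,\psi}(t^m)$. The norm and the divisibility also scale by $m$, so $\psi$ satisfies the hypothesis. A fibration for $\psi$, composed with the $m$-fold cover of $S^1$, is a fibration for $\phi$.

**A connected surface** (McMullen's argument). Choose a norm-minimizing surface $\Sigma$ dual to $\phi$ with the fewest components. Its dual graph $\mathcal G$ has a vertex for each component of $N\setminus\Sigma$ and a directed edge for each component of $\Sigma$. The natural map $\pi\to\pi_1(\mathcal G)$ is onto, and $\phi$ factors through it as the signed count of edges.

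If $b_1(\mathcal G)\ge2$, then $\ker\phi$ maps onto a free group of infinite rank. But the hypothesis for trivial $G$ shows that $H_1(\ker\phi;\mathbb Q)$ is finite-dimensional. So $b_1(\mathcal G)=1$. The graph has no source or sink, since the components of $\Sigma$ at such a vertex would together be null-homologous and could be discarded. Thus $\mathcal G$ is a coherently directed circle. As $\phi$ is onto, it has one edge.

So $\Sigma$ is connected, and so is the manifold $M$ obtained by cutting $N$ along $\Sigma$. Write
$$\partial M=\Sigma^+\cup W\cup\Sigma^-,\qquad W=M\cap\partial N,$$
and let $\iota_\pm:\Sigma\to\Sigma^\pm\subset M$ be the two inclusions.

**Lemma 2.** *For each sign, $M$ is homotopy equivalent, relative to $\Sigma^\pm$, to a finite complex obtained from $\Sigma^\pm$ by attaching equally many 1-cells and 2-cells.*

*Proof.* Triangulate $M$ with $\Sigma^+$ and $\Sigma^-$ as subcomplexes. Collapse all the 3-simplices, starting from a triangle of $\Sigma^\mp$ and continuing through interior triangles. Then contract a forest joining the vertices outside $\Sigma^\pm$ to $\Sigma^\pm$, with each tree meeting $\Sigma^\pm$ in one vertex. Only 1-cells and 2-cells remain outside $\Sigma^\pm$. Their numbers agree because $\chi(M)-\chi(\Sigma)=\chi(N)=\frac12\chi(\partial N)=0$. ∎

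A subscript $\alpha$ will denote the preimage in the $G$-cover of $N$ defined by $\alpha$.

**Lemma 3.** *For every epimorphism $\alpha:\pi\to G$ onto a finite group, $H_*(M_\alpha,\Sigma^\pm_\alpha)=0$ for both signs. Also $\chi(\Sigma)\le0$.*

*Proof.* Write $\Delta=\Delta^\alpha_{N,\phi}$, $r=b_1(\Sigma_\alpha)$ and $s=b_1(M_\alpha)$. The cover $X$ is a bi-infinite chain of copies of $M_\alpha$ glued along copies of $\Sigma_\alpha$. With the two sides of $\Sigma$ suitably labelled, its Mayer–Vietoris sequence reads
$$H_1(\Sigma_\alpha)\otimes\Lambda\xrightarrow{t\iota_+-\iota_-}H_1(M_\alpha)\otimes\Lambda\to H_1(X)\xrightarrow{\ \partial\ }H_0(\Sigma_\alpha)\otimes\Lambda\to H_0(M_\alpha)\otimes\Lambda .$$
The map $\partial$ is zero, since its source is torsion and its target is free. Hence $b_0(\Sigma_\alpha)\le b_0(M_\alpha)$. Each component of $M_\alpha$ covers $M$, so it meets both $\Sigma^+_\alpha$ and $\Sigma^-_\alpha$. Thus $\iota_\pm$ are bijections on components, and
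$$b_0(\Sigma_\alpha)=b_0(X)=\operatorname{div}\phi_\alpha .$$

Let $T$ be the torsion subgroup of $H_1(M_\alpha)$. Let $J_\pm$ be the $s\times r$ integer matrices of $\iota_\pm:H_1(\Sigma_\alpha)\to H_1(M_\alpha)/T$. With columns as relations, $H_1(X)$ is presented by
$$\begin{pmatrix}tJ_+-J_-&0\\ *&D\end{pmatrix},$$
where $D$ is a square integer matrix of determinant $|T|$. Since $H_1(X)$ is torsion, $tJ_+-J_-$ has a nonzero $s\times s$ minor $\mu$, and $\Delta$ divides $|T|\mu$. Therefore
$$\deg\Delta\le s\le r. \tag{2}$$

If $\Sigma$ is closed, then so is $N$. Otherwise $\partial M$ would have at least three components, giving $b_2(M)\ge2$. Then $\chi(M)=\chi(\Sigma)$ would give $b_1(M)=b_1(\Sigma)+b_2(M)-1>b_1(\Sigma)$, contradicting (2) for trivial $G$. It follows that $b_2(\Sigma_\alpha)\le b_3(N)\,b_0(\Sigma_\alpha)$, and so
$$
\begin{aligned}
r&=-|G|\chi(\Sigma)+b_0(\Sigma_\alpha)+b_2(\Sigma_\alpha)\\
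&\le|G|\,\|\phi\|_T+(1+b_3(N))\operatorname{div}\phi_\alpha=\deg\Delta .
\end{aligned}
$$
Comparing with (2), we find $\deg\Delta=s=r$ and $-\chi(\Sigma)=\|\phi\|_T\ge0$.

The presentation matrix is therefore square, and $\Delta=|T|\det(tJ_+-J_-)$. As $\Delta$ is monic of degree $r$, we get
$$T=0,\qquad \det J_+=\pm1,\qquad \det J_-\ne0.$$
Thus $H_1(M_\alpha,\Sigma_\alpha^+)=0$, and $H_1(M_\alpha,\Sigma_\alpha^-)$ is finite.

By Lemma 2, the homology of each pair $(M_\alpha,\Sigma_\alpha^\pm)$ consists of the cokernel $H_1$ and the kernel $H_2$ of a square integer matrix. So it all vanishes once $H_1$ does. This settles the sign $+$.

Poincaré–Lefschetz duality now gives $H_*(M_\alpha,\Sigma^-_\alpha\cup W_\alpha)=0$. The exact sequence of a triple, excision, and duality in $W_\alpha$ then give
$$H_1(M_\alpha,\Sigma_\alpha^-)\cong H_1(W_\alpha,\partial\Sigma_\alpha^-)\cong H^1(W_\alpha,\partial\Sigma_\alpha^+).$$
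A first integral cohomology group is torsion-free, so this finite group is zero. This settles the sign $-$. ∎

## 5. The retraction

Put $A=\pi_1(\Sigma)$ and $B=\pi_1(M)$. After choosing base paths, we have homomorphisms $\iota_\pm:A\to B$.

By Lemma 3 for trivial $G$, both inclusions $\Sigma\to M$ are homology equivalences. Since $H_2(M)\to H_2(B)$ is onto, Fact 1 applies and gives
$$\iota_\pm:A/\gamma_iA\xrightarrow{\ \cong\ }B/\gamma_iB\qquad\text{for all finite }i. \tag{3}$$
Let $q:B\to\Gamma=B/\gamma_\omega B$ be the projection. By (3) and Fact 2, both maps $q\iota_\pm$ are injective, and the group $\Gamma$ satisfies the assumptions of Proposition 1. In particular $\iota_\pm$ are injective, so $B$ is a subgroup of the HNN extension
$$\pi=\langle B,\tau\mid \tau\,\iota_-(a)\,\tau^{-1}=\iota_+(a)\text{ for }a\in A\rangle .$$
Here $\phi(B)=0$ and $\phi(\tau)=\pm1$.

Consider the $kB$-modules $L^\pm=H_1(\widetilde M,\widetilde\Sigma^\pm;k)$, where $\widetilde\Sigma^\pm$ is the full preimage of $\Sigma^\pm$ in the universal cover $\widetilde M$. By Lemma 2, each is the cokernel of a square cellular boundary matrix.

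For a quotient $Q$ of $B$, let $M_Q$ be the corresponding connected cover and $\Sigma_Q^\pm$ the preimage of $\Sigma^\pm$. Projecting the boundary matrix to $kQ$ shows that $L_Q^\pm=H_1(M_Q,\Sigma_Q^\pm;k)$. If this group vanishes, then $\Sigma_Q^\pm$ is connected. Hence
$$L_Q^\pm=0\quad\Longrightarrow\quad \iota_\pm(A)\text{ maps onto }Q. \tag{4}$$

Call a homomorphism $\beta$ from $B$ to a finite group *visible* if $\ker\beta\supset B\cap\ker\alpha$ for some epimorphism $\alpha$ from $\pi$ onto a finite group. In that case $\beta(B)$ is a quotient of $\alpha(B)$, and $M_{\alpha(B)}$ is a component of $M_\alpha$. So Lemma 3 gives
$$\beta\text{ visible}\quad\Longrightarrow\quad L^\pm_{\beta(B)}=0. \tag{5}$$

**Lemma 4.** *Let $1\le i\le\omega$, and suppose that both $\iota_\pm$ induce isomorphisms $A/\gamma_iA\to Q=B/\gamma_iB$. Then every homomorphism $\beta$ from $B$ to a finite group that factors through $Q$ is visible.*

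*Proof.* As $Q$ is finitely generated, $\beta$ factors through $Q/U$ for some characteristic subgroup $U$ of finite index. The automorphism $\iota_+\iota_-^{-1}$ of $Q$ induces an automorphism $\theta$ of $Q/U$. The projection $B\to Q/U$ and the assignment $\tau\mapsto\theta$ respect the HNN relations. They define an epimorphism $\alpha:\pi\to(Q/U)\rtimes\langle\theta\rangle$ onto a finite group, and $B\cap\ker\alpha\subset\ker\beta$. ∎

**Proof of the Theorem.**

*Step 1: $B$ retracts onto each copy of $A$.* Let $F$ be a finite nilpotent quotient of $\Gamma$. By (3) and Lemma 4, the map $B\to F$ is visible, so $L^\pm_F=0$ by (5). Proposition 1, applied to the square $k\Gamma$-modules $L^\pm_\Gamma$, gives $L^\pm_\Gamma=0$. By (4), the injections $q\iota_\pm:A\to\Gamma$ are onto, so they are isomorphisms. In particular, Lemma 4 now applies with $i=\omega$.

Let $\iota$ be either of $\iota_\pm$, and define
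$$\rho=\iota\circ(q\iota)^{-1}\circ q:B\to B .$$
This homomorphism has image $\iota(A)$, is the identity on $\iota(A)$, and factors through $\Gamma$.

*Step 2: the retraction is the identity.* Let $\alpha:\pi\to G$ be any epimorphism onto a finite group. The map $\alpha|_B$ is visible by definition, and $\alpha\rho$ is visible by Lemma 4 with $i=\omega$. Intersecting the two corresponding finite-index normal subgroups of $\pi$ shows that
$$\beta=(\alpha|_B,\ \alpha\rho):B\to G\times G$$
is visible. By (5) and (4), $\beta(B)=\beta(\iota(A))$. The latter group lies in the diagonal, because $\rho$ fixes $\iota(A)$ pointwise.

Thus $\alpha(b)=\alpha(\rho(b))$ for every $b\in B$ and every $\alpha$. Since $\pi$ is residually finite, $b=\rho(b)$. Therefore
$$\iota_+(A)=B=\iota_-(A).$$

*Step 3: the fibration.* It follows that $\tau$ normalizes $B$, so $\ker\phi=B\cong A$. This group is finitely generated, and it is infinite because $\chi(\Sigma)\le0$. Hence $\pi$ is not cyclic, and by the second part of Fact 5 it is not a nontrivial free product. By the Poincaré conjecture, $N$ is irreducible. The first part of Fact 5 now shows that $(N,\phi)$ fibers. ∎
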